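\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A second-moment proof of the concentration of local regularity
estimators for weakly dependent functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the concentration bounds of Maissoro, Patilea and
Vimond for the estimators of the local H\"older exponent and constant of a
weakly dependent functional time series, observed with noise at discrete points.
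The original proof rests on a Nagaev-type inequality for dependent sequences.
Ours uses one covariance computation and Chebyshev's inequality. It yields the
same bounds with their exponential terms deleted, with explicit constants, and
under weaker conditions on the dependence and on the presmoothing error. An
example shows that the order of the bound for the exponent cannot be improved.
\end{abstract}

\section{Introduction}

A functional time series (FTS) is a sequence of serially dependent random curves.
In practice each curve is known only through finitely many noisy values, so some
smoothing is needed. The right amount of smoothing and the attainable rates
depend on the regularity of the curves \citep[see][for the mean function]{cai2011}.
This regularity is usually unknown.

For independent curves, \citet{golovkine2022} proposed to estimate it by comparing
mean squared increments at two scales. Exponential bounds are available for
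estimators of this type under conditions on moments of all orders. The estimators
have been used for mean and covariance estimation \citep{golovkine2021} and for
principal components \citep{wang2023}. \citet{mpv2024}, hereafter MPV, extended
the method to FTS that have four moments and are $\LL^p$-$m$-approximable in the
sense of \citet{hormann2010}, with the sup-norm in place of the Hilbert norm.
Their main result, Theorem~1, states that the estimator $\widehat H_t$ of the local
exponent $H_t$, built from $N$ curves on a window of length $\Delta$, satisfies
\begin{equation}\label{eq:mpv}
\PP\bigl(|\widehat H_t-H_t|>\varphi\bigr)\le
\frac{\mathfrak f_0}{N\varphi^2\Delta^{4H_t}}
+\mathfrak b\exp\bigl(-\mathfrak g_0N\varphi^2\Delta^{4H_t}\bigr).
\end{equation}
Their Theorem~2 is the companion bound for the local H\"older constant. The proof
goes through proxies of the two parameters (their Lemma~4), a Nagaev-type
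inequality adapted from \citet{liu2013} (Lemma~5), and a concentration bound for
squared increments derived from it (Lemma~6). These lemmas, and the stability
properties of approximable sequences that support them, are proved in a separate
supplement. We know of no other proof for dependent curves.

In this paper we prove both theorems from the inequalities of H\"older, Minkowski
and Chebyshev. The starting point is that $e^{-x}\le 1/x$, so the second term in
\eqref{eq:mpv} is at most a constant multiple of the first. The statement thus
has the strength of a variance bound. A variance involves only two curves at a
time, and the assumption of approximability directly supplies a coupling which
makes two given curves independent. No tail inequality for dependent sums is
needed, nor any approximability property of the smoothed or squared sequences.
We also normalize the squared increments by the true parameters, which removes
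the proxies and reduces both theorems to a single lemma.

The tools are not new. The coupling bound on covariances is the argument of
\citet[Theorem~3.1 and Lemma~4.1]{hormann2010}, which we write out in full for
noisy, presmoothed curves. Controlling $\widehat H_t$ through two relative errors,
and the way we split the error on the H\"older constant, follow MPV, who build on
\citet{golovkine2022}. Our contribution is to show that these steps suffice, and
that they give stronger statements.

Section~\ref{sec:model} describes the model. Section~\ref{sec:est} defines the
estimators, states the results and compares them with those of MPV.
Section~\ref{sec:concl} concludes. The whole proof is in
Appendices~\ref{app:lemma} and~\ref{app:proofs}. Appendix~\ref{app:sharp}, which
the proof does not use, treats sharpness.

\section{Functional Time Series}\label{sec:model}

Let $I$ be a bounded interval, and let $\{X_n,\,n\in\ZZ\}$ be random elements of
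the space $\Cc$ of continuous functions on $I$ with the sup-norm
$\|\cdot\|_\infty$. For a real variable $Z$, write $\nu_p(Z)=(\EE|Z|^p)^{1/p}$. We
number the assumptions as in MPV. Each is the same as, or weaker than, the one
with the same number there. Like Theorems~1 and~2 of MPV, our results concern the
increments of the curves themselves (their case $\delta=0$).

\subsection{Data}

We observe the pairs $(Y_{n,i},T_{n,i})$, where
\[
Y_{n,i}=X_n(T_{n,i})+\sigma(T_{n,i})\varepsilon_{n,i},
\qquad 1\le n\le N,\quad 1\le i\le M_n.
\]
\begin{itemize}
\item[(H1)] The sequence $\{X_n\}$ is strictly stationary. We write $X$ for a
curve with the law of $X_0$.
\item[(H2)] The integers $M_n$ are i.i.d.\ with mean $\lambda$. Their law may
change with $N$.
\item[(H3)] The points $T_{n,i}\in I$ are either i.i.d., or form a fixed grid of
$M_n=\lambda$ points shared by all the curves.
\item[(H4)] The $\varepsilon_{n,i}$ are i.i.d.\ copies of a variable $\varepsilon$
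with mean $0$ and variance $1$, and the function $\sigma$ is bounded.
\item[(H5)] The families $\{X_n\}$, $\{M_n\}$, $\{T_{n,i}\}$ and
$\{\varepsilon_{n,i}\}$ are mutually independent.
\end{itemize}

\subsection{The local regularity}

Fix an open interval $J\subset I$ and a point $t\in J$. Put
$\theta(u,v)=\EE[\{X(u)-X(v)\}^2]$.
\begin{itemize}
\item[(H6)] We have $\overline a_0:=\sup_{u\in J}\EE[X^2(u)]<\infty$. There are
$H_t\in(0,1]$, $S_0\ge0$ and $L_t,\beta_0,\Delta_0>0$ such that
\[
\bigl|\theta(u,v)-L_t^2|u-v|^{2H_t}\bigr|\le S_0^2|u-v|^{2H_t+2\beta_0}
\]
for all $u,v\in J$ with $t-\Delta_0/2\le u\le t\le v\le t+\Delta_0/2$.
\end{itemize}
The parameters to be estimated are the local exponent $H_t$ and the local
constant $L_t^2$.

\subsection{Weak dependence}

Suppose that $X_n=f(\xi_n,\xi_{n-1},\ldots)$, with $f$ measurable and
$\{\xi_k\}$ i.i.d. For each $n$, take an independent copy $\{\xi^{(n)}_k\}$ of the
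sequence $\{\xi_k\}$. For $m\ge1$, set
\[
X_n^{(m)}=f\bigl(\xi_n,\ldots,\xi_{n-m+1},\xi^{(n)}_{n-m},\xi^{(n)}_{n-m-1},\ldots\bigr),
\qquad d_m=\nu_4\bigl(\|X_n-X_n^{(m)}\|_\infty\bigr).
\]
By construction, $X_n^{(m)}$ has the law of $X$ and is independent of $X_{n-m}$,
and $d_m$ does not depend on $n$.
\begin{itemize}
\item[(H7)] The series is $\LL^4_\Cc$-$m$-approximable. That is, it has the
representation above, $\nu_4(\|X\|_\infty)<\infty$, and
$D:=\sum_{m\ge1}d_m<\infty$.
\end{itemize}
MPV also require $d_m=O(m^{-\alpha})$ for some $\alpha>3/2$. We do not need this rate.

\section{Estimation of the local regularity parameters}\label{sec:est}

Let $0<\Delta\le\Delta_0$ be such that $t_1=t-\Delta/2$, $t_2=t$ and
$t_3=t+\Delta/2$ belong to $J$.

\paragraph*{Presmoothing step}
Each curve is reconstructed by a linear smoother
\[
\widetilde X_n(u)=\sum_{i=1}^{M_n}W_{n,i}(u)Y_{n,i},\qquad u\in J,
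\]
whose weights are computed from $(M_n,T_{n,1},\ldots,T_{n,M_n})$ by the same rule
for every $n$.
\begin{itemize}
\item[(H8)] $\nu_4(\varepsilon)<\infty$.
\item[(H9)] There is a constant $w$ such that $\sum_i|W_{n,i}(u)|\le w$ for all
$n$ and $u\in J$.
\item[(H10)] There are $B,\tau>0$ such that
$\EE[\{\widetilde X_n(u)-X_n(u)\}^2]\le B\lambda^{-\tau}$ for all $u\in J$.
\end{itemize}

\paragraph*{Local regularity estimators}
With $\widehat\theta(u,v)=N^{-1}\sum_{n=1}^N\{\widetilde X_n(v)-\widetilde X_n(u)\}^2$,
the estimators studied by MPV are
\[
\widehat H_t=\frac{\log\widehat\theta(t_1,t_3)-\log\widehat\theta(t_1,t_2)}{2\log 2},
\qquad
\widehat L_t^2=\frac{\widehat\theta(t_1,t_3)}{\Delta^{2\widehat H_t}}.
\]
If one of the two values of $\widehat\theta$ is zero, we count the estimation
errors as infinite. The results involve the constants
\[
\kappa=\nu_4(\|X\|_\infty)+\|\sigma\|_\infty\,\nu_4(\varepsilon),\qquad
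V=256\,w^4\kappa^3(\kappa+4D),\qquad
C=\frac1{288\sqrt{\overline a_0B}},
\]
none of which depends on $N$, $\lambda$ or $\Delta$.

\begin{theorem}\label{thm:H}
Suppose (H1)--(H10). Let $\varphi\in(0,1)$ satisfy
\begin{align}
\Delta^{2\beta_0}S_0^2&<\frac{L_t^2\log 2}{4}\,\varphi,\label{eq:H1}\\
\lambda^{-\tau/2}&<CL_t^2\varphi\Delta^{2H_t}.\label{eq:H2}
\end{align}
Then, for every $N\ge1$,
\[
\PP\bigl(|\widehat H_t-H_t|>\varphi\bigr)\le
\frac{\mathfrak f_0}{N\varphi^2\Delta^{4H_t}},
\qquad\text{where}\quad \mathfrak f_0=\frac{128\,V}{L_t^4}.
\]
The conclusion still holds if \eqref{eq:H2} is replaced by the weaker condition
\begin{equation}\label{eq:H2weak}
96\sqrt B\,\lambda^{-\tau/2}\le L_t\varphi\Delta^{H_t}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:L}
Under the conditions of Theorem~\ref{thm:H}, with $\Delta\le1$, let $\psi>0$ satisfy
\begin{align}
3\Delta^{-2\varphi}\Delta^{2\beta_0}S_0^2&<\psi,\label{eq:L1}\\
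6L_t^2\Delta^{-2\varphi}\varphi|\log\Delta|&<\psi,\label{eq:L2}\\
\lambda^{-\tau/2}&<C\Delta^{2\varphi}\psi\Delta^{2H_t}.\label{eq:L3}
\end{align}
Then, for every $N\ge1$,
\[
\PP\bigl(|\widehat L_t^2-L_t^2|>\psi\bigr)\le
\frac{\mathfrak c_0}{N\psi^2\Delta^{4H_t+4\varphi}}
+\frac{\mathfrak f_0}{N\varphi^2\Delta^{4H_t}},
\qquad\text{where}\quad \mathfrak c_0=36\,V.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems~1 and~2 of MPV. Conditions \eqref{eq:H1},
\eqref{eq:H2} and \eqref{eq:L1}--\eqref{eq:L3} are theirs, and $C$ depends only on
$\overline a_0$ and $B$, as they require. They also take $\Delta<1$ in their
Theorem~2 (see their Remark~1), which is automatic for $I=(0,1]$. Their bounds
consist of the terms above plus nonnegative exponential terms, so they follow
whatever the constants in those terms. As in their Lemma~6 and their proof of
Theorem~1, the remaining constants are determined by the dependence coefficients,
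a bound on the fourth moment of the presmoothed curves, and $L_t$. Their further
requirement that $\lambda$ be sufficiently large is not needed.
\end{remark}

\begin{remark}
Condition \eqref{eq:H2weak} has $\Delta^{H_t}$ where \eqref{eq:H2} has
$\Delta^{2H_t}$. When $S_0>0$, conditions \eqref{eq:H1} and \eqref{eq:H2} allow at
best $\varphi\asymp\lambda^{-\tau\beta_0/(2\beta_0+2H_t)}$. Conditions
\eqref{eq:H1} and \eqref{eq:H2weak} allow the smaller order
$\varphi\asymp\lambda^{-\tau\beta_0/(2\beta_0+H_t)}$, with
$\Delta\asymp\lambda^{-\tau/(4\beta_0+2H_t)}$. In both cases the probability bound
tends to zero when $N\varphi^2\Delta^{4H_t}\to\infty$.
\end{remark}

The next result shows that no finer inequality can improve the order in
Theorem~\ref{thm:H}, as long as the constant involves only fourth moments and
dependence coefficients.

\begin{proposition}\label{prop:sharp}
Let $I=(0,1]$, $t=1/2$ and $H,\varphi,\Delta\in(0,1)$, with $\Delta$ rational and
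$N\varphi^2\Delta^{4H}\ge32$. There is a model, depending on $(N,\varphi,\Delta,H)$,
which meets the conditions of Theorem~\ref{thm:H} with $H_t=H$, $L_t=1$ and $V$
bounded in terms of $H$ alone, and in which
\[
\PP\bigl(|\widehat H_t-H_t|>\varphi\bigr)\ge\frac1{288\,N\varphi^2\Delta^{4H}}.
\]
\end{proposition}

\section{Conclusions}\label{sec:concl}

The concentration bounds of MPV follow from the mean and the variance of two
averages of squared increments. Serial dependence enters only through the sum $D$.
MPV apply these bounds to adaptive mean and autocovariance estimation, where they
appear as Assumption (H15). Theorems~\ref{thm:H} and~\ref{thm:L} can be used there
without change, and we have not re-examined those applications. With more than
four moments, Nagaev-type inequalities remain a natural tool for seeking tails
lighter than those in \eqref{eq:mpv}.

\appendix

\section{Technical lemma}\label{app:lemma}

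For $j\in\{2,3\}$, define
\[
Q_j=\frac{\widehat\theta(t_1,t_j)}{\ell_j^2},\qquad\text{where}\quad
\ell_j=L_t(t_j-t_1)^{H_t}\ge \tfrac12L_t\Delta^{H_t}.
\]
The definitions of the estimators can then be written as
\begin{equation}\label{eq:id}
4^{\widehat H_t-H_t}=Q_3/Q_2,\qquad
\widehat L_t^2=L_t^2\,Q_3\,\Delta^{-2(\widehat H_t-H_t)}.
\end{equation}
It therefore suffices to show that $Q_2$ and $Q_3$ are close to $1$. Their bias
comes from the remainder in (H6) and from presmoothing, which we measure by
\[
s=\frac{S_0^2\Delta^{2\beta_0}}{L_t^2}\qquad\text{and}\qquad
r=\frac{4\sqrt B\,\lambda^{-\tau/2}}{L_t\Delta^{H_t}}.
\]

\begin{lemma}\label{lem}
Suppose (H1)--(H10), $s\le1/4$ and $r\le1/2$. Then, for $j\in\{2,3\}$ and $x>0$,
\[
\PP\bigl(|Q_j-1|>s+3r+x\bigr)\le\frac{V}{Nx^2L_t^4\Delta^{4H_t}}.
\]
\end{lemma}

\begin{proof}
Let $Z_n=\widetilde X_n(t_j)-\widetilde X_n(t_1)$, so that
$Q_j=(N\ell_j^2)^{-1}\sum_{n=1}^NZ_n^2$. We have $Z_n=F_n(X_n)$, where
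\[
F_n(g)=\sum_{i=1}^{M_n}\{W_{n,i}(t_j)-W_{n,i}(t_1)\}
\{g(T_{n,i})+\sigma(T_{n,i})\varepsilon_{n,i}\},\qquad g\in\Cc.
\]
By (H2)--(H5), the random maps $F_n$ are i.i.d.\ and independent of $\{X_n\}$. We
may take them independent of all the $\xi_k$ and $\xi_k^{(n)}$, since this does
not change the law of $Q_j$.

\emph{Mean.} Let $q=\theta(t_1,t_j)/\ell_j^2$. By (H6), $|q-1|\le s$. By the
triangle inequality for $\nu_2$ and (H10),
\[
\bigl|\sqrt{\EE Q_j}-\sqrt q\,\bigr|
=\frac{\bigl|\nu_2(Z_1)-\nu_2\bigl(X_1(t_j)-X_1(t_1)\bigr)\bigr|}{\ell_j}
\le\frac{2\sqrt B\,\lambda^{-\tau/2}}{\ell_j}\le r.
\]
Hence $|\EE Q_j-q|\le r(2\sqrt q+r)\le3r$, and $|\EE Q_j-1|\le s+3r$.

\emph{Variance.} By (H9), the absolute values of the weights in $F_n$ sum to at
most $2w$. Therefore
\[
|F_n(g)-F_n(g')|\le2w\|g-g'\|_\infty\qquad\text{and}\qquad \nu_4(Z_n)\le2w\kappa,
\]
the latter by Minkowski's inequality, conditionally on $M_n$ and the $T_{n,i}$.
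Fix $1\le m<n\le N$ and let $Z_n'=F_n(X_n^{(m)})$. This replaces the curve by its
coupled version and keeps the design and the noise. The four objects $F_n$,
$X_n^{(m)}$, $F_{n-m}$, $X_{n-m}$ are independent. So $Z'_n$ is independent of
$Z_{n-m}$ and has the law of $Z_n$. By the Cauchy--Schwarz inequality, used twice,
\begin{align*}
\Cov(Z_{n-m}^2,Z_n^2)&=\Cov\bigl(Z_{n-m}^2,\,Z_n^2-(Z_n')^2\bigr)\\
&\le\nu_4(Z_{n-m})^2\,\nu_4(Z_n+Z_n')\,\nu_4(Z_n-Z_n')
\le(2w\kappa)^2(4w\kappa)(2wd_m).
\end{align*}
Also $\Var(Z_n^2)\le(2w\kappa)^4$. Summing over all pairs of indices gives
\[
\Var(Q_j)\le\frac{16w^4\kappa^4+64w^4\kappa^3D}{N\ell_j^4}
\le\frac{V}{NL_t^4\Delta^{4H_t}}.
\]
The lemma now follows from Chebyshev's inequality.
\end{proof}

\section{Proofs of Theorems~\ref{thm:H} and~\ref{thm:L}}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Condition \eqref{eq:H1} gives $s\le\varphi/4$. By (H6) we then have
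$\frac34L_t^2\Delta^{2H_t}\le\theta(t_1,t_3)\le4\overline a_0$. Thus
$L_t\Delta^{H_t}\le3\sqrt{\overline a_0}$, and
\begin{equation}\label{eq:r}
24\,r\le\frac{\lambda^{-\tau/2}}{CL_t^2\Delta^{2H_t}}.
\end{equation}
So \eqref{eq:H2} implies $24r\le\varphi$, which is \eqref{eq:H2weak}. We use only
this last condition.

Apply Lemma~\ref{lem} with $x=\varphi/8$, so that $s+3r+x\le\varphi/2$. Outside an
event of probability at most $\mathfrak f_0/(N\varphi^2\Delta^{4H_t})$, both $Q_2$
and $Q_3$ lie in $[1-\varphi/2,1+\varphi/2]$. This interval is contained in
$[2^{-\varphi},2^\varphi]$, because by convexity $2^{-\varphi}\le1-\varphi/2$ and
$2^\varphi\ge1+\varphi\log2$ for $\varphi\in[0,1]$. Hence
$4^{-\varphi}\le Q_3/Q_2\le4^\varphi$, and \eqref{eq:id} gives
$|\widehat H_t-H_t|\le\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
As above, $s\le1/4$ and $r\le1/24$, so Lemma~\ref{lem} applies. Let
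$y=\psi\Delta^{2\varphi}/L_t^2$. Conditions \eqref{eq:L1}, \eqref{eq:L2} and
\eqref{eq:L3}, the last combined with \eqref{eq:r}, give in turn
\[
s<y/3,\qquad 2\varphi|\log\Delta|<y/3,\qquad 3r<y/8.
\]
Taking $x=y/6$ in the lemma, we get
\[
\PP\bigl(|Q_3-1|>2y/3\bigr)\le\frac{36\,V}{Ny^2L_t^4\Delta^{4H_t}}
=\frac{\mathfrak c_0}{N\psi^2\Delta^{4H_t+4\varphi}}.
\]
Suppose now that $|Q_3-1|\le2y/3$ and $|\widehat H_t-H_t|\le\varphi$, and let
$\rho=\Delta^{-2(\widehat H_t-H_t)}$. Then $\rho\le\Delta^{-2\varphi}$, and
$|\rho-1|\le2\varphi|\log\Delta|\,\Delta^{-2\varphi}$ by the mean value theorem.
By \eqref{eq:id},
\[
|\widehat L_t^2-L_t^2|\le L_t^2\bigl(\rho\,|Q_3-1|+|\rho-1|\bigr)
\le L_t^2\Delta^{-2\varphi}\,(2y/3+y/3)=\psi.
\]
Theorem~\ref{thm:H} and a union bound complete the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

We use the standard device of a single rare, large observation. Put
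\[
z=N\varphi^2\Delta^{4H},\qquad a^2=6N\varphi\Delta^{2H},\qquad \pi=a^{-4},
\qquad\text{so that}\quad N\pi=\frac1{36z}.
\]
Let the $G_n$ be independent standard fractional Brownian motions with index $H$.
Let the $\zeta_n$ be i.i.d., independent of the $G_n$, equal to $1$ or $-1$ with
probability $\pi/2$ each, and to $0$ otherwise. Take $\sigma\equiv0$,
$J=(t_1/2,1)$, and
\[
X_n(u)=G_n(u)+a\zeta_n\min\{1,\,2(u-t)_+/\Delta\}.
\]
Observe the curves on a grid $\{i/\lambda\}$ containing $t_1,t_2,t_3$, and
presmooth by taking the value at the nearest grid point.

We first check the conditions of Theorem~\ref{thm:H}. Here $w=1$, $D=0$ and
$\kappa\le\nu_4(\|G_1\|_\infty)+1$. This bound is finite, since the supremum of a
continuous Gaussian process on $[0,1]$ has moments of all orders (Fernique's
theorem). For all $u,v\in I$,
\[
0\le\theta(u,v)-|u-v|^{2H}\le4(a\Delta)^{-2}|u-v|^2.
\]
So (H6) holds with $L_t=1$, $\beta_0=1-H$ and $S_0^2=4(a\Delta)^{-2}$. Then
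$s=2\varphi/(3z)\le\varphi/48$, which gives \eqref{eq:H1}. If the grid is fine
enough, (H10) holds with $B=2$ and $\tau=2H$, and so does \eqref{eq:H2}.

Let $Q_2^0$ and $Q_3^0$ be the ratios of Appendix~\ref{app:lemma} computed from the
$G_n$ alone. Each has mean $1$ and variance $2/N$. With probability at least
$1-16/(N\varphi^2)\ge1/2$, both lie in $[1-\varphi/2,1+\varphi/2]$. Consider also
the event that exactly one of $\zeta_1,\ldots,\zeta_N$ is nonzero, and that this
$\zeta_n$ has the sign of $G_n(t_3)-G_n(t_1)$. Given the $G_n$, its probability is
$N(\pi/2)(1-\pi)^{N-1}\ge N\pi/4$. On it, $Q_2=Q_2^0$ and $Q_3\ge Q_3^0+6\varphi$.
Hence, with probability at least $N\pi/8=1/(288z)$,
\[
4^{\widehat H_t-H}=\frac{Q_3}{Q_2}\ge\frac{1+11\varphi/2}{1+\varphi/2}
>1+3\varphi\ge4^\varphi,
\]
that is, $\widehat H_t-H>\varphi$. \qed

\end{document}
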